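\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Merge}{\textsc{Join}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\ST}{\mathit{ST}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\len}{\mathit{length}}
\newcommand{\Forest}{\mathcal{F}}

\begin{document}
\title{Sparse Suffix Tree Construction with a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bille, G{\o}rtz, Kopelowitz, Sach and Vildh{\o}j proved that the sparse suffix tree of any $b$ suffixes of a read-only text of length $n$ can be built, with high probability, in $O(n\log^2 b)$ time and $O(b)$ words. We give a simpler proof. Apart from computing fingerprints, the whole construction is one four-line recursion that returns the finished tree, and its correctness is one induction. It answers no longest common prefix queries, does not sort the suffixes beforehand, and maintains no approximate tree. The worst-case running time is $O(n\log b+b\log^2 b)$, which also covers the time-space tradeoff of Bille et al.\ without using extra space.
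\end{abstract}

\section{Introduction}

The sparse suffix tree\footnote{Reading its leaves from left to right gives the sparse suffix array, so our results hold for that structure too.} of a text $T=t_1\cdots t_n$ is the compacted trie of $b$ chosen suffixes of $T$. It occupies $O(b)$ words, and the problem is to build it within the same space when $T$ is read-only. K{\"a}rkk{\"a}inen and Ukkonen~\cite{KU96} solved the case of evenly spaced suffixes. For arbitrary suffixes, Bille et al.~\cite{BGK12} gave a Monte Carlo algorithm with running time $O(n\log^2 b)$, by driving a quicksort with batches of longest common prefix (LCP) queries. More involved algorithms now achieve $O(n)$ time with randomization~\cite{GK17,BGP20}, and $O(n\log_b n)$ time deterministically for $b=\Omega(\log^2 n)$~\cite{KS24}.

We know of two short proofs of the theorem of Bille et al. Both start from a table of $O(b)$ sampled Karp--Rabin fingerprints. The first adds three procedures to the table: a search over fingerprints that answers an LCP query in $O(\frac nb\log b)$ time~\cite{BGSV14}, a comparison sort that uses these queries, and a pass that assembles the tree from the sorted suffixes and the LCPs of neighbors. (Prezza~\cite{Pre18} sorts in this way on rewritable texts.) The second is the $O(n\log b)$ time algorithm of I, K{\"a}rkk{\"a}inen and Kempa~\cite{IKK14}. It maintains an approximate tree whose depths are rounded to multiples of a block length, and restructures this tree each time the block length is halved. In the version of Ayad et al.~\cite{ALPV26}, which was designed for simplicity, each round regroups the children of every node in a hash table and treats the groups in three cases, and a further pass puts the children in order.

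\paragraph{Results}
We keep the fingerprint table and replace everything else by one recursion. Suppose that the parts of the tree below string depth $d+\ell$ are finished, and that we wish to extend them up to depth $d$. We first extend them to depth $d+\ell/2$ and then from there to depth $d$. Both steps are instances of the same problem, and fingerprints tell us which subtrees belong together in the first step. Every node is created once, with its final depth and its final ordered list of children. This gives the theorem of~\cite{BGK12} for every $b$, with worst-case time $O(n\log b+b\log^2 b)$.

The closest earlier work is~\cite{IKK14}. Grouping by fingerprints of halving length is due to that paper, and we form essentially the same groups. The difference is the order of evaluation: we finish the deeper half of a range of depths before working on the shallower half. This is what removes the approximate tree, along with its invariant and its update rules. The pattern of recursing inside each group and then on the contracted groups is also classical. It underlies the integer sorting of Kirkpatrick and Reisch~\cite{KR84} and the hierarchical clustering of Tarjan~\cite{Tar83}. Our contribution is the resulting proof, and we claim no new running time.

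\section{Preliminaries}

We use a word RAM with $\Theta(\log n)$-bit words. The text is over the alphabet $\{1,\ldots,\sigma\}$ with $\sigma\le n^{O(1)}$, and $B\subseteq\{1,\ldots,n\}$ is the set of the $b\ge2$ chosen indices. We let $t_k=0$ for all $k>n$, so that $t_{n+1}$ is the usual terminator, and write $T_{i,j}=t_i\cdots t_j$. Let $N<2n$ be the smallest power of two with $N\ge n$.

For $X\subseteq B$, let $X/d$ be the partition of $X$ in which $i$ and $j$ are in the same class when $T_{i,i+d-1}=T_{j,j+d-1}$. Different suffixes reach the terminator at different offsets, so the classes of $B/N$ are singletons.

The compacted trie $\ST(X)$ of a nonempty set $X\subseteq B$ is defined as follows. If $X=\{i\}$, it is a leaf $u$ with $\pos(u)=i$ and $\len(u)=n-i+2$. Otherwise, let $d$ be the length of the longest prefix common to all suffixes starting in $X$. Then $\ST(X)$ has a root $u$ with $\len(u)=d$, and its subtrees are the trees $\ST(Y)$ for $Y\in X/(d+1)$, ordered by the letter $t_{i+d}$, $i\in Y$. An internal node copies $\pos$ from its first child, and we identify a tree with its root. The edge from $u$ to a child $v$ has the implicit label $T_{\pos(v)+\len(u),\,\pos(v)+\len(v)-1}$. The sparse suffix tree is $\ST(B)$, with a node of length $0$ placed above it if its root has positive length.

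\paragraph{Fingerprinting}
Fix a constant $c\ge 1$ and a prime $p>\max(\sigma,9n^{c+4})$ of $O(\log n)$ bits.\footnote{As usual we regard $p$ as given. It can also be found with high probability by testing $O(\log^2 n)$ random candidates with $O(\log n)$ Miller--Rabin rounds each~\cite{Rab80}, in polylogarithmic time and $O(1)$ words.} Choose $x\in\mathbb{Z}_p$ uniformly at random. The Karp--Rabin fingerprint~\cite{KR87} of $T_{i,j}$ is $\FP[i,j]=\sum_{k=i}^{j}t_kx^{j-k} \bmod p$. A \emph{collision} is a pair of different substrings of $T_{1,3n}$ that have the same length, at most $n$, and the same fingerprint. The next lemma is standard~\cite{BGSV14,IKK14}, and we include its proof.

\begin{lemma}\label{lemma:fp}
With probability at least $1-n^{-c}$ there is no collision. Let $\tau=\lceil n/b\rceil$. A table of $O(b)$ words, built in $O(n)$ time, gives the fingerprint of any length-$h$ substring of $T_{1,3n}$ in $O(\min(h,\tau))$ time.
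\end{lemma}
\begin{proof}
There are at most $9n^3$ pairs to consider. A pair collides only if $x$ is a root of a nonzero polynomial over $\mathbb{Z}_p$ of degree less than $n$. Hence a collision has probability at most $9n^4/p\le n^{-c}$.

Let $H_0=0$ and $H_k=xH_{k-1}+t_k$, with all arithmetic modulo $p$. In one scan, store the pair $(H_k,x^k)$ for each multiple $k$ of $\tau$ in $[0,3n]$. Any other pair is at most $\tau$ constant-time steps after a stored one, so $\FP[i,i+h-1]=H_{i+h-1}-x^hH_{i-1}$ takes $O(\tau)$ time. If $h\le\tau$, use Horner's rule on the $h$ letters instead.
\end{proof}

\section{Joining Subtrees}\label{section:join}

\subsection{The Algorithm}

For a nonempty $X\subseteq B$, let
\[
\Forest(X,d)=\{\ST(Y): Y\in X/d\}
\]
be the forest obtained by cutting $\ST(X)$ at string depth $d$. The procedure below is meant to turn $\Forest(X,d+\ell)$ into $\ST(X)$ when the suffixes in $X$ share their first $d$ letters. Here $\ell$ is a power of two and $d+\ell\le N$.

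\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
$\Merge(F,d,\ell)$, where $F$ is a nonempty set of trees:
\begin{enumerate}
\item If $F$ has only one tree, return that tree.
\item If $\ell=1$, return a new node of length $d$ whose children are the trees $u\in F$, sorted by $t_{\pos(u)+d}$.
\item Let $h=\ell/2$. Sort the trees $u\in F$ by $\FP[\pos(u)+d,\;\pos(u)+d+h-1]$, and let $F_1,\ldots,F_k$ be the groups of trees with equal fingerprints.
\item Return $\Merge\bigl(\{\Merge(F_1,d+h,h),\ldots,\Merge(F_k,d+h,h)\},\;d,\;h\bigr)$.
\end{enumerate}
\end{minipage}}
\end{center}

\noindent
We refer to the calls on $F_1,\ldots,F_k$ as the \emph{inner} calls, and to the last call as the \emph{outer} call. All of them inherit the condition $d+\ell\le N$. So line~3 only uses substrings of $T_{1,3n}$ of length at most $N/2<n$, and Lemma~\ref{lemma:fp} applies to them.

\subsection{Runtime and Correctness}

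\begin{lemma}\label{lemma:correct}
Assume there is no collision. If the suffixes starting in $X$ share their first $d$ letters, then $\Merge(\Forest(X,d+\ell),d,\ell)$ returns $\ST(X)$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. If line~1 applies, then $X$ is a single class and the one tree is $\ST(X)$. If line~2 applies, then $X/(d+1)$ has at least two classes. The longest common prefix therefore has length exactly $d$, and line~2 is the definition of $\ST(X)$.

Otherwise, since the first $d$ letters are shared, line~3 puts $u$ and $v$ in the same group exactly when $\pos(u)$ and $\pos(v)$ are in the same class of $X/(d+h)$. As $X/(d+2h)$ refines $X/(d+h)$, the groups are the forests $\Forest(Y,d+2h)$ for $Y\in X/(d+h)$. By induction the inner calls return the trees $\ST(Y)$, which make up $\Forest(X,d+h)$. By induction again the outer call returns $\ST(X)$.
\end{proof}

The bounds on time and space hold whether or not there is a collision.

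\begin{lemma}\label{lemma:cost}
If $F$ consists of the $b$ leaves, then $\Merge(F,0,N)$ runs in $O(n\log b+b\log^2 b)$ time using $O(b)$ words.
\end{lemma}
\begin{proof}
\emph{Time.} Give a call on $F$ the weight $|F|-1$. Line~4 divides this weight among the recursive calls, because
\[
(k-1)+\sum_{j=1}^k(|F_j|-1)=|F|-1 .
\]
So for each $\ell$, the calls with parameter $\ell$ have total weight at most $b-1$. A call of weight zero takes constant time, which we charge to its caller. Any other call has $|F|\le 2(|F|-1)$, so by Lemma~\ref{lemma:fp} and merge sort it spends $O(\min(\ell,\tau)+\log b)$ time per unit of weight, excluding recursion. Among $\ell=1,2,4,\ldots,N$, the values up to $\tau$ sum to less than $2\tau$, and only $O(\log b)$ values exceed $\tau$, since $N/\tau<2b$. The total time is thus
\begin{equation}\label{eq:time}
O(b\tau\log b+b\log b\log n).
\end{equation}
This is $O(n\log b+b\log^2 b)$, as $b\tau\le 2n$ and $\log n\le \log b+n/b$.

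\emph{Space.} Every new node has at least two children, so there are fewer than $2b$ nodes. Sets of trees are linked lists that are handed over without copying, and the scratch space for sorting is released before line~4. It remains to bound the stack, since $\log n$ may exceed $b$. The outer call is a tail call and reuses the current frame. When $k=1$ the outer call would just return its one tree, so we omit it and make the inner call a tail call. A frame therefore waits only when $k\ge2$, and while waiting it holds a tree from another group. All trees held by frames have disjoint sets of leaves. So there are at most $b$ such trees and at most $b$ frames, and together the frames take $O(b)$ words.
\end{proof}

\section{Constructing the Sparse Suffix Tree}

Build the table of Lemma~\ref{lemma:fp} and create one leaf for each index in $B$. These leaves form $\Forest(B,N)$, so by Lemma~\ref{lemma:correct} with $X=B$ and $d=0$, the call $\Merge(\Forest(B,N),0,N)$ returns $\ST(B)$ unless there is a collision. If its root has positive length, add a node of length $0$ above it. Lemma~\ref{lemma:cost} bounds the cost, which proves the main theorem.

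\begin{theorem}\label{thm:main}
Let $c$ be any constant. Given a read-only text of length $n$ and any $b\ge2$ of its suffixes, their sparse suffix tree can be constructed, correctly with probability at least $1-n^{-c}$, using $O(b)$ words and $O(n\log b+b\log^2 b)\subseteq O(n\log^2 b)$ time in the worst case.
\end{theorem}

\section{Time-Space Tradeoffs}

Bille et al.~\cite{BGK12} also show that $O(\alpha b)$ words allow a running time of $O\bigl((n+\alpha b)\frac{\log^2 b}{\log\alpha}\bigr)$, where $\alpha$ is the arity of their search and $2\le\alpha\le b$. In this range $\log b\le\frac{\log^2 b}{\log\alpha}$ and $1\le\frac{\alpha}{\log\alpha}$. Theorem~\ref{thm:main} therefore meets their time bound for every such $\alpha$, using only $O(b)$ words.

Extra space can be spent on a denser table, as in~\cite{IKK14}. For $b\le s\le n$, take $\tau=\lceil n/s\rceil$. The table then has $O(s)$ words, and $O(\log s)$ values of $\ell$ exceed $\tau$. The first term of~\eqref{eq:time} becomes $b\tau\log s$, so the same recursion builds the tree in $O(n+\frac{bn}{s}\log s+b\log b\log n)$ time using $O(s)$ words.

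\end{document}
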